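# Gauge equivalence and rigidity of solution structures of the anti-self-dual Yang–Mills equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two solutions of the $\mathrm{GL}_N(\mathbb C)$ anti-self-dual Yang–Mills (ASDYM) equations, built from the vacuum by the quasi-Wronskian or the quasi-Grammian construction, are gauge equivalent. Their orders and spectral data may differ. Equivalence holds exactly when their Darboux polynomials differ by a rational function on twistor space. For distinct constant spectral parameters, this reduces to a linear problem in finitely many unknowns. If no wave function of a solution of order $M$ is proportional to a polynomial vector of degree at most $NM$, the gauge class determines the data of order $M$ up to one constant matrix. The bound $NM$ is sharp. For $N=2$ we identify both constructions with the Atiyah–Ward ansatz, and we characterize the Atiyah–Ward fields that come from Darboux transformations by a Hankel rank condition.

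## 1 Introduction

A determinant formula for solitons raises two questions. Do other formulas produce the same solutions? Does a solution determine the data in the formula? For line solitons of the Kadomtsev–Petviashvili equation, the Wronskian and Grammian forms are known to correspond [1], and the solutions are organized by points of a Grassmannian [2].

For the ASDYM equations [3] there is an extra difficulty. A solution matters only up to gauge transformations, so formulas with unrelated data may describe one field. Rational dressing of the ASDYM linear system goes back to Belavin and Zakharov [4] and Krichever [5]. Darboux transformations give quasi-Wronskian solutions [6, 7], and binary Darboux transformations and Cauchy matrices give quasi-Grammian solutions [6, 8, 9]. A third family, expressed by Toeplitz determinants, comes from the Atiyah–Ward ansatz [10–13].

Huang [14] showed that quasi-Wronskian and quasi-Grammian multi-solitons agree asymptotically. Li [15] then proved that, for $N=2$ and distinct constant spectral parameters, the same data give the same gauge potentials in both constructions. Later work expresses the Lagrangian density by a $\tau$-function [16, 17] and recovers ADHM connections as subquotients of Darboux connections of higher rank [17]. In $2+1$ dimensions, Ward solitons have been classified under boundary conditions [18, 19].

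These results do not say when different data give the same local ASDYM field. The relation to the Atiyah–Ward family was posed as a problem, in the noncommutative setting, in [7, §6]. Correspondences with other families and behaviour under symmetry reduction were left open in [15, §5]. We treat these questions on ordinary spacetime.

**Main result.** Put $u=\lambda z+\widetilde w$ and $v=\lambda w+\widetilde z$. Let $T$ and $\widehat T$ be the Darboux polynomials, of degrees $M$ and $\widehat M$, of two quasi-Wronskian or quasi-Grammian solutions of rank $N\ge2$. Repeated spectral points are allowed. Quasi-Wronskian spectral points may also depend on the coordinates.

1. The two fields are gauge equivalent if and only if
$$G\,\widehat T(\lambda)=T(\lambda)\,R(\lambda,u,v)$$
for an invertible matrix $R$ of rational functions and a $\lambda$-independent matrix $G$. For distinct constant spectral points this becomes an explicit linear problem in the data (Theorems 3.1 and 3.2).

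2. Suppose that the spectral points $\zeta$ of $T$ are constant and that no $\ker T(\zeta)$ contains a nonzero polynomial vector in $u,v$ of degree at most $NM$. If $\widehat M\le M$, the fields are gauge equivalent if and only if
$$\widehat M=M,\qquad T=C\,\widehat T\,C^{-1},\qquad C\text{ constant}.$$
The bound $NM$ cannot be lowered for any $N$ and $M$ (Theorem 3.5 and Proposition 3.6).

3. For the solutions of [15], the Darboux polynomial $T$, the quasi-Grammian dressing matrix $W$ and an Atiyah–Ward matrix $Y$ of order $M$ satisfy
$$T=q_\xi W=Y\operatorname{diag}(\det T,1),$$
where the first equality is Li's. Conversely, an Atiyah–Ward field is a quasi-Wronskian field, up to gauge and an abelian field, if and only if its defining chain has an extension of finite Hankel rank (Theorems 4.2 and 4.3).

Section 2 introduces twistor polynomials and Darboux polynomials. Section 3 proves the equivalence criterion and the rigidity theorem, and applies them to symmetry reductions. Section 4 treats the Atiyah–Ward construction, and Section 5 contains concluding remarks.

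## 2 Preliminaries

### 2.1 The anti-self-dual Yang–Mills equations

We work on a ball in $\mathbb C^4$ with coordinates $x=(z,\widetilde z,w,\widetilde w)$, and shrink it whenever convenient. Let $\mathcal F$ be its field of meromorphic functions. Put
$$L_1=\partial_z-\lambda\partial_{\widetilde w},\qquad L_2=\partial_w-\lambda\partial_{\widetilde z}.$$
A holomorphic connection $A$ satisfies the ASDYM equations when the linear system
$$(L_1+A_z-\lambda A_{\widetilde w})\Phi=0,\qquad (L_2+A_w-\lambda A_{\widetilde z})\Phi=0 \tag{2.1}$$
is compatible. In the gauge $A_{\widetilde z}=A_{\widetilde w}=0$, the Yang matrix $\mathcal J$ and the potential matrix $\mathcal K$ satisfy
$$A_z=-(\partial_z\mathcal J)\mathcal J^{-1}=\partial_{\widetilde w}\mathcal K,\qquad A_w=-(\partial_w\mathcal J)\mathcal J^{-1}=\partial_{\widetilde z}\mathcal K .$$

An invertible solution $\Phi$ of (2.1) determines $A$. Hence, if $\Phi$ and $\widehat\Phi$ are invertible solutions for $A$ and $\widehat A$, an invertible matrix $G(x)$ transforms $\widehat A$ into $A$ exactly when
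$$L_a(\Phi^{-1}G\widehat\Phi)=0,\qquad a=1,2. \tag{2.2}$$

Let $\mathcal S_k(A)$ be the complex vector space of solutions of (2.1) in $\mathcal F[\lambda]^N$ of degree at most $k$. In twistor language these are sections of the $k$-th twist of the Ward bundle [10]. A gauge transformation induces isomorphisms of these spaces.

A dot denotes $\partial_\lambda$ at fixed $x$. We write $c\parallel\phi$ if $c$ is a scalar multiple of $\phi$, possibly zero.

### 2.2 Twistor polynomials

Let $\mathcal P=\mathbb C[\lambda,u,v]\subset\mathcal F[\lambda]$. Its elements are annihilated by $L_1$ and $L_2$, and their total degree equals their degree in $\mathcal F[\lambda]$.

Part (a) of the next lemma is an elementary case of the known rationality of meromorphic functions near a line in $\mathbb P^3$ (cf. [20]). We include a proof.

**Lemma 2.1.**

(a) If $r\in\mathcal F(\lambda)$ and $L_1r=L_2r=0$, then $r\in\mathbb C(\lambda,u,v)$.

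(b) Elements of $\mathcal P$ with no common factor in $\mathcal P$ have none in $\mathcal F[\lambda]$. In particular, if the function $r$ in (a) lies in $\mathcal F[\lambda]$, then $r\in\mathcal P$.

*Proof.* (a) Write $r$ as a ratio of polynomials in $\lambda$ of degree at most $d$. Choose $(x_0,\lambda_0)$ where their coefficients are holomorphic and the denominator is nonzero. In the coordinates $(\lambda,u,v,z,w)$ we have $L_1=\partial_z$ and $L_2=\partial_w$. Thus $r=f(\lambda,u,v)$, with $f$ holomorphic near the corresponding point $Z_0=(\lambda_0,u_0,v_0)$. Expand $f(Z_0+e)=\sum_kf_k(e)$ in homogeneous polynomials.

For $\widetilde w=u_0-\lambda_0z$ and $\widetilde z=v_0-\lambda_0w$ we have
$$r(x,\lambda_0+t)=f\bigl(Z_0+t(1,z,w)\bigr).$$
So for $e$ in an open cone, $\sum_k f_k(e)t^k$ is a ratio of polynomials in $t$ of degree at most $d$. For such $e$, the vectors $(f_k(e),\dots,f_{k-d}(e))$ with $k>d$ lie in a hyperplane. Their minors of order $d+1$ therefore vanish identically in $e$.

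Hence there are polynomials $q_0(e),\dots,q_d(e)$, not all zero, such that $\sum_jq_jf_{k-j}=0$ for all $k>d$. Passing to homogeneous components, we may take $q_j$ homogeneous of degree $m+j$ for some $m$. Then $\sum_jq_j\neq0$, and its product with $f$ has no terms of degree above $m+d$. So $f$ is rational.

(b) The common zero set in $\mathbb C^3$ has dimension at most one. The points $x$ whose line $\lambda\mapsto(\lambda,u,v)$ meets it form a set of dimension at most three. A common factor in $\mathcal F[\lambda]$ would give a common zero on the line of every $x$ in an open set, which is impossible. For the last claim, write $r$ in lowest terms. ∎

### 2.3 Darboux polynomials and spectral data

A *Darboux polynomial* of degree $M\geq1$ is an $N\times N$ matrix
$$T(\lambda)=\lambda^MI+\sum_{k<M}T_k(x)\lambda^k$$
that solves (2.1) for some connection $A_T$. Comparison of the top coefficients shows that $A_T$ is in the gauge above, with $\mathcal K=T_{M-1}$. If $T(0)$ is invertible, it is a Yang matrix. The zeros of $\det T$ are the *spectral points*, and $T$ has *constant spectrum* if $\det T\in\mathbb C[\lambda]$.

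**Quasi-Wronskians** [6, 7]. Let $\Theta$ be $N\times NM$ and $\Lambda$ be $NM\times NM$, with
$$\partial_z\Theta=(\partial_{\widetilde w}\Theta)\Lambda,\qquad \partial_z\Lambda=(\partial_{\widetilde w}\Lambda)\Lambda, \tag{2.3}$$
and likewise with $(w,\widetilde z)$ in place of $(z,\widetilde w)$. Put $\Pi_k=\Theta\Lambda^k$. Suppose that the matrix $\Sigma$ with block rows $\Pi_0,\dots,\Pi_{M-1}$ is invertible, and set
$$T(\lambda)=\lambda^MI-\Pi_M\Sigma^{-1}(I,\lambda I,\dots,\lambda^{M-1}I)^T. \tag{2.4}$$

The argument of [15, Theorem 3.1] shows that $T$ is a Darboux polynomial. Indeed, $\partial_z\Pi_k=(\partial_{\widetilde w}\Pi_k)\Lambda$. Differentiating $\Pi_M+\sum_kT_k\Pi_k=0$ then shows that the row of coefficients of $(L_1+\partial_{\widetilde w}T_{M-1})T$ annihilates $\Sigma$, so it is zero. The same holds for $L_2$.

The matrix $\Sigma\Lambda\Sigma^{-1}$ is the block companion matrix of $T$, so $\det T=\det(\lambda-\Lambda)$. Conversely, every Darboux polynomial has the form (2.4). Take $\Theta=(I,0,\dots,0)$ and let $\Lambda$ be the companion matrix; then (2.3) is the linear system for $T$.

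We speak of *simple data* $(\zeta_i,\phi_i)_{i=1}^{NM}$ when $\Lambda=\operatorname{diag}(\zeta_i)$ has distinct constant entries and $\Theta=(\phi_1,\dots,\phi_{NM})$. Then $\phi_i$ is a function of $u,v$ evaluated at $\lambda=\zeta_i$, and it spans $\ker T(\zeta_i)$. Invertibility of $\Sigma$ gives the following uniqueness property.

> **(U)** A matrix polynomial $\Psi$ of degree at most $M$ with $\Psi(\zeta_i)\phi_i=0$ for all $i$ equals $\Psi_MT$, where $\Psi_M$ is its coefficient of $\lambda^M$.

**Quasi-Grammians** [8, 9, 21]. Let $\Xi$ and $\Gamma$ be constant $n\times n$ matrices with disjoint spectra. Let $\rho$ be $n\times N$ and $\theta$ be $N\times n$, with $\partial_z\rho=\Xi\,\partial_{\widetilde w}\rho$ and $\partial_z\theta=(\partial_{\widetilde w}\theta)\Gamma$, and likewise for $(w,\widetilde z)$. Suppose that the solution $\Omega$ of $\Omega\Gamma-\Xi\Omega=\rho\theta$ is invertible, and put
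$$W(\lambda)=I-\eta(\lambda-\Xi)^{-1}\rho,\qquad \eta=\theta\Omega^{-1}. \tag{2.5}$$

Uniqueness in the Sylvester equation gives $\partial_z\Omega-(\partial_{\widetilde w}\Omega)\Gamma=-(\partial_{\widetilde w}\rho)\theta$. It follows that $\partial_z\eta=(\partial_{\widetilde w}\eta)\Xi+\partial_{\widetilde w}(\eta\rho)\,\eta$, and likewise for $(w,\widetilde z)$. Substitution shows that $W$ solves (2.1) with $\mathcal K=-\eta\rho$.

Write $q_\xi=\det(\lambda-\Xi)$ and $q_\gamma=\det(\lambda-\Gamma)$. Then $q_\xi W$ is a Darboux polynomial with the same field as $W$. The Sylvester equation also gives $\det W=q_\gamma/q_\xi$. For $N=2$ and the data of [15], Li's theorem says that $q_\xi W$ is the quasi-Wronskian polynomial with simple data $(\zeta_i)=(\xi_1,\dots,\xi_M,\gamma_1,\dots,\gamma_M)$.

Dressing matrices with moving poles also lead to Darboux polynomials.

**Lemma 2.2.** Let $W\ne I$ be a solution of (2.1) that is rational in $\lambda$, with $W(\infty)=I$. Let $q\in\mathcal F[\lambda]$ be its monic least common denominator. Then $qW$ is a Darboux polynomial with field $A+\alpha I$, where $\alpha$ is a scalar ASDYM field.

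*Proof.* Applying the operators in (2.1) to the polynomial $qW$ gives $(L_aq)W$. This is a polynomial, so $q$ divides $L_aq$. Since $q$ is monic, $\deg L_aq\le\deg q$. Thus $L_1q=-\alpha_zq$ and $L_2q=-\alpha_wq$ with $\alpha_z,\alpha_w\in\mathcal F$. ∎

## 3 Quasi-Wronskian and quasi-Grammian constructions

### 3.1 Criterion for gauge equivalence

**Theorem 3.1.** Let $T$ and $\widehat T$ be Darboux polynomials of degrees $M$ and $\widehat M$.

(a) Every nonzero $\psi\in\mathcal S_k(A_T)$ has the form $Tb/Q$, with $b\in\mathcal P^N$ and $Q\in\mathcal P$. Here $Q$ divides $\det T$ in $\mathcal F[\lambda]$, and $\deg b-\deg Q\le k-M$.

(b) The fields $A_T$ and $A_{\widehat T}$ are gauge equivalent if and only if
$$G\widehat T=TR \tag{3.1}$$
for some $R\in\mathrm{GL}_N(\mathbb C(\lambda,u,v))$ and some $\lambda$-independent $G$. The gauge transformations are exactly these matrices $G$, and they are rational functions of $z,w$.

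*Proof.* (a) The vector $T^{-1}\psi$ is annihilated by $L_1$ and $L_2$. By Lemma 2.1(a) it equals $b/Q$, where $Q$ and the entries of $b$ have no common factor. We have
$$(\det T)\,b=Q\operatorname{adj}(T)\psi,$$
so $Q$ divides $\det T$ by Lemma 2.1(b). The degree bound follows from $T^{-1}=\lambda^{-M}(I+O(\lambda^{-1}))$.

(b) Apply (2.2) and Lemma 2.1(a) to $R=T^{-1}G\widehat T$. Finally, $G=\lim_{\lambda\to\infty}\lambda^{M-\widehat M}R$. The entries of this limit are ratios of top homogeneous parts of elements of $\mathcal P$, evaluated at $(1,z,w)$. ∎

For simple data the criterion can be stated without computing $T$ or $\widehat T$.

**Theorem 3.2.** Let $T$ and $\widehat T$ have simple data $(\zeta_i,\phi_i)$ and $(\widehat\zeta_j,\widehat\phi_j)$. Put $d=\widehat M+(N-1)M$. Let $\mathcal B$ be the finite-dimensional space of $N\times N$ matrices $B$, with entries in $\mathcal P$ of degree at most $d$, that satisfy the following identically in $x$:

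1. every column of $B(\zeta_i)$ is a multiple of $\phi_i$, for all $i$;
2. $B(\widehat\zeta_j)\widehat\phi_j=0$, for all $j$;
3. $\dot B(\widehat\zeta_j)\widehat\phi_j\parallel\phi_i$ whenever $\widehat\zeta_j=\zeta_i$.

The two fields are gauge equivalent if and only if $\mathcal B$ contains a matrix with $\det B\not\equiv0$. The gauge transformations are the coefficients of $\lambda^d$ in such matrices.

*Proof.* Put $p=\det T$. For $B$ over $\mathcal P$ of degree at most $d$, let $\Psi=TB/p$. It is a polynomial exactly when condition 1 holds, and its degree is then at most $\widehat M$. Assuming condition 1, we claim that conditions 2 and 3 are equivalent to
$$\Psi(\widehat\zeta_j)\widehat\phi_j=0\quad\text{for all }j. \tag{3.2}$$

If $p(\widehat\zeta_j)\ne0$, then $T(\widehat\zeta_j)$ is invertible and the claim is clear for this $j$. Suppose $\widehat\zeta_j=\zeta_i=\zeta$. Condition 1 gives $B(\zeta)\widehat\phi_j=\kappa\phi_i$ for a scalar $\kappa$, and
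$$\dot p(\zeta)\,\Psi(\zeta)\widehat\phi_j=\kappa\,\dot T(\zeta)\phi_i+T(\zeta)\dot B(\zeta)\widehat\phi_j .$$
The vector $\dot T(\zeta)\phi_i$ is not in the image of $T(\zeta)$. Otherwise $T(\lambda)(\phi_i+(\lambda-\zeta)\chi)=O((\lambda-\zeta)^2)$ for some $\chi$, and $p$ would have a double zero. So the right side vanishes exactly when $\kappa=0$ and $\dot B(\zeta)\widehat\phi_j\parallel\phi_i$. This proves the claim.

If $B\in\mathcal B$, then (3.2) and (U) give $\Psi=G\widehat T$, where $G$ is the coefficient of $\lambda^d$ in $B$. When $\det B\not\equiv0$, this is (3.1) with $R=B/p$.

Conversely, suppose (3.1) holds. The matrix $B=pR=\operatorname{adj}(T)G\widehat T$ is a polynomial in $\lambda$ of degree $d$, so its entries lie in $\mathcal P$ by Lemma 2.1(b). The corresponding $\Psi=G\widehat T$ is a polynomial satisfying (3.2). Hence $B\in\mathcal B$. ∎

### 3.2 Rigidity of the spectral data

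Call $T$ *rigid* if $\mathcal S_M(A_T)=T\,\mathbb C^N$. In that case $\mathcal S_{M-1}(A_T)=0$. By Theorem 3.1(a) and analytic continuation, rigidity does not depend on the ball.

For a constant spectral point $\zeta$, define the *height* $\operatorname{ht}(\zeta)$ as the least degree of a nonzero polynomial vector $c(u,v)$ with $T(\zeta)c=0$. The height is $\infty$ if there is no such vector.

For simple data with $N=2$, the height is the degree of $\phi_i^{(2)}/\phi_i^{(1)}$ if this ratio is rational, and $\infty$ otherwise. In particular, the usual soliton data, in which this ratio is a nonconstant exponential, have infinite height.

**Lemma 3.3.** Let $T$ have constant spectrum and let $\psi\in\mathcal S_k(A_T)$. If $\operatorname{ht}(\zeta)>k+(N-1)M$, then $T^{-1}\psi$ is regular at $\lambda=\zeta$.

*Proof.* Put $p=\det T$. By Lemma 2.1, $b=pT^{-1}\psi$ lies in $\mathcal P^N$ and has degree at most $k+(N-1)M$. Suppose $b/p$ has a pole at $\zeta$. Write $b=(\lambda-\zeta)^jc$ with $c\in\mathcal P^N$ and $c(\zeta,u,v)\neq0$. Then $Tc=(\lambda-\zeta)^{-j}p\,\psi$ vanishes at $\zeta$. This contradicts the assumed height. ∎

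**Proposition 3.4.** A Darboux polynomial $T$ of degree $M$ is rigid in each of the following cases:

(a) its spectrum is constant and all heights exceed $NM$;

(b) no spectral point $\zeta(x)$ satisfies a relation $Q(\zeta,\zeta z+\widetilde w,\zeta w+\widetilde z)\equiv0$ with $0\neq Q\in\mathcal P$.

*Proof.* Let $\psi\in\mathcal S_M(A_T)$. The vector $T^{-1}\psi$ has no finite poles, by Lemma 3.3 in case (a) and by Theorem 3.1(a) in case (b). It is bounded at infinity, so it is independent of $\lambda$. Since $L_1$ and $L_2$ annihilate it, it is constant. ∎

**Theorem 3.5.** Let $T$ be rigid. Let $\widehat T$ be a Darboux polynomial that is rigid or has degree $\widehat M\le M$. Then $A_T$ and $A_{\widehat T}$ are gauge equivalent if and only if
$$\widehat M=M,\qquad T=C\widehat TC^{-1}$$
for a constant matrix $C$. Every gauge transformation between them is such a $C$.

For simple data the condition says that, after relabelling, $\widehat\zeta_i=\zeta_i$ and $\phi_i\parallel C\widehat\phi_i$ for all $i$.

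*Proof.* Sufficiency is clear. If both polynomials are rigid, we may exchange them, so assume $\widehat M\le M$. Let $G$ transform $A_{\widehat T}$ into $A_T$. The columns of $G\widehat T$ lie in $\mathcal S_M(A_T)$, so $G\widehat T=TC$ with $C$ constant and invertible. Comparing degrees and leading coefficients gives $\widehat M=M$ and $G=C$. The last statement follows from (U). ∎

This gives a converse to Li's theorem. Consider two solutions from [15], each of either type, with all heights greater than twice its order. They are gauge equivalent only if they have the same spectral points and their ratios $\phi_i^{(2)}/\phi_i^{(1)}$ differ by a single constant Möbius transformation.

At height $NM$, even the spectral points can be moved freely.

**Proposition 3.6.** Let $N\ge2$ and $M\ge1$, and choose any $2NM$ distinct constants $\zeta_1,\dots,\zeta_{NM},\widehat\zeta_1,\dots,\widehat\zeta_{NM}$. There are simple data at the points $\zeta_i$, all of height $NM$, whose field is gauge equivalent to that of simple data at the points $\widehat\zeta_j$.

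*Proof.* Put $p=\prod_i(\lambda-\zeta_i)$ and $\widehat p=\prod_j(\lambda-\widehat\zeta_j)$. Let $c_j(\lambda)$ be the remainder of $\lambda^{(j-1)M}\widehat p$ modulo $p$. Define
$$b=(\widehat p,\ c_2+u^{NM},\dots,c_N+u^{NM})^T,\qquad \phi_i=b|_{\lambda=\zeta_i}.$$
At $x=0$ we have $\phi_i=\widehat p(\zeta_i)(1,\zeta_i^M,\dots,\zeta_i^{(N-1)M})^T$. There $\Sigma$ is a Vandermonde matrix up to a permutation of rows and a scaling of columns, so these are simple data near $x=0$. The first entry of $\phi_i$ is a nonzero constant, so $\operatorname{ht}(\zeta_i)=NM$.

Let $R=(b/p,e_2,\dots,e_N)$. Since $T(\zeta_i)\phi_i=0$, the product $TR$ is a polynomial of degree $M$. Its leading coefficient $G$ has columns $(1,z^{NM},\dots,z^{NM})^T,e_2,\dots,e_N$, so $\det G=1$. Thus $\widehat T=G^{-1}TR$ is a Darboux polynomial with a gauge equivalent field, and $\det\widehat T=\widehat p$.

The kernel of $\widehat T(\widehat\zeta_j)$ is spanned by $\widehat\phi_j=(p,-b_2,\dots,-b_N)^T|_{\lambda=\widehat\zeta_j}$. The columns of the corresponding matrix $\widehat\Sigma$ are eigenvectors of the companion matrix of $\widehat T$ with distinct eigenvalues. Hence $\widehat\Sigma$ is invertible, and $\widehat T$ has simple data. ∎

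Points of infinite height persist with no assumption on the other data. By Lemma 3.3, the matrix $R$ in (3.1) is regular at such a point. Taking determinants shows that it is a spectral point of every gauge equivalent $\widehat T$, with at least the same multiplicity.

It follows that Li's correspondence with distinct spectral parameters is special to rank two, even when arbitrary orders and gauge transformations are allowed.

**Corollary 3.7.** Let $N\ge3$, and let $\Xi,\Gamma$ in (2.5) be diagonal with $2n$ distinct entries. Suppose that the entries of some row $\rho_i$ of $\rho$ are linearly independent over the rational functions of $u,v$ at $\lambda=\xi_i$. Then the quasi-Grammian field is not gauge equivalent to any quasi-Wronskian field with pairwise distinct spectral points.

*Proof.* For $T=q_\xi W$ we have $\det T=q_\xi^{N-1}q_\gamma$ and $T(\xi_i)=-\dot q_\xi(\xi_i)\eta_i\rho_i$, where $\eta_i$ is the $i$-th column of $\eta$. This column is nonzero because $\det W$ has a pole at $\xi_i$. Hence $\ker T(\xi_i)=\ker\rho_i$, and $\operatorname{ht}(\xi_i)=\infty$. So $\xi_i$ has multiplicity at least $N-1\ge2$ in every gauge equivalent Darboux polynomial. ∎

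### 3.3 Symmetry reductions

We recall the action of the conformal group [3]. Put
$$X=\begin{pmatrix}\widetilde w&z\\ \widetilde z&w\end{pmatrix},\qquad \pi=\begin{pmatrix}1\\ \lambda\end{pmatrix},\qquad Z=(\pi,X\pi)=(1,\lambda,u,v).$$
A block matrix $g=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\mathrm{GL}_4(\mathbb C)$ induces the conformal map $\sigma(X)=(c+dX)(a+bX)^{-1}$. Its lift $(X,\pi)\mapsto(\sigma X,(a+bX)\pi)$ sends $Z$ to $gZ$.

Regard elements of $\mathcal S_k$ as forms of degree $k$ in $\pi$. System (2.1) says that they are covariantly constant along the fibres of $Z$. Pull-back by the lift therefore gives an isomorphism $\mathcal S_k(A)\cong\mathcal S_k(\sigma^*A)$.

For simple data, let $H_i\subset\mathbb P^3$ be the plane $\lambda=\zeta_i$. We view $\phi_i$ as a function on an open subset of $H_i$.

**Theorem 3.8.** Let $T$ and $\widehat T$ be rigid, with simple data.

(a) The field $\sigma^*A_{\widehat T}$ is gauge equivalent to $A_T$ if and only if $\widehat M=M$ and, after relabelling,
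$$g(H_i)=\widehat H_i,\qquad \phi_i\parallel C(\widehat\phi_i\circ g)\quad\text{for all }i,$$
with $C$ constant and invertible. Such a map $\sigma$ is necessarily affine.

(b) The field $A_T$ is invariant up to gauge under the translations $x\mapsto x+te$, for all small $t$, if and only if there is a constant matrix $C$ with
$$\partial_e\phi_i-C\phi_i\parallel\phi_i\quad\text{for all }i .$$

*Proof.* (a) Suppose the fields are equivalent. Since $M$ is the least $k$ with $\mathcal S_k\ne0$, we get $\widehat M=M$. Rigidity then gives $G\,\sigma^*\widehat T=TC$ with $C$ constant.

Taking determinants, the homogeneous forms $(\det\widehat T)(gZ)$ and $(\det T)(Z)$ differ by a function of $x$. This function is annihilated by $L_1$ and $L_2$, so it is constant. Thus $g$ matches the two sets of planes. Comparing kernels on each plane gives the relation between the wave functions.

Conversely, under the stated conditions $(\sigma^*\widehat T)C^{-1}$ has degree at most $M$ and annihilates each $\phi_i$ at $\zeta_i$. By (U) it equals $G^{-1}T$ for some invertible $G(x)$, so the fields are equivalent.

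There are at least two planes, so $g$ preserves their common line $\pi=0$. This forces $b=0$, and $\sigma$ is affine.

(b) Suppose the field is invariant. By Theorem 3.5, the curve $t\mapsto T(x+te)$ lies in the orbit of $T$ under constant conjugation. This orbit is a smooth locally closed subvariety of a finite-dimensional space. Hence $\partial_eT=[C,T]$ for a constant $C$. Differentiating $T(\zeta_i)\phi_i=0$ gives $T(\zeta_i)(\partial_e\phi_i-C\phi_i)=0$, which is the stated condition.

Conversely, the condition integrates to $\phi_i(x+te)\parallel e^{tC}\phi_i(x)$, and Theorem 3.5 applies. ∎

For $N=2$, part (b) says that all the ratios $\phi_i^{(2)}/\phi_i^{(1)}$ satisfy one Riccati equation with constant coefficients along $e$. So a rigid solution descends to a translational reduction only through a symmetry of its data, and no further cases arise from nonconstant gauge transformations.

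## 4 Atiyah–Ward construction

In this section $N=2$.

### 4.1 Hankel formulation

A *chain* is a sequence $(\Delta_k)_{k\ge0}$ of functions with
$$\partial_z\Delta_k=\partial_{\widetilde w}\Delta_{k+1},\qquad\partial_w\Delta_k=\partial_{\widetilde z}\Delta_{k+1}.$$
Equivalently, the formal series $S=\sum_{k\ge0}\Delta_k\lambda^{-k-1}$ satisfies
$$L_1S=-\partial_{\widetilde w}\Delta_0,\qquad L_2S=-\partial_{\widetilde z}\Delta_0. \tag{4.1}$$
Fix an order $l\ge1$ and assume
$$\tau_{\rm AW}:=\det(\Delta_{j+k})_{j,k=0}^{l-1}\ne0 .$$

Write $[\,\cdot\,]_+$ for the polynomial part of a series in $\lambda^{-1}$, and $[\,\cdot\,]_-$ for the rest. Put
$$D=\operatorname{diag}(\lambda^{-l},\lambda^l),\qquad U(s)=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.$$
There is a unique polynomial vector $\psi=\sum_{j\le l}\psi_j\lambda^j$ such that
$$Y:=\bigl(-[\psi S]_-,\ \psi\bigr)=\bigl(I+\lambda^{-1}\mathcal K_{\rm AW}+O(\lambda^{-2})\bigr)D \tag{4.2}$$
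for some matrix $\mathcal K_{\rm AW}$. Indeed, (4.2) says that $\psi_l=e_2$ and $\sum_j\psi_j\Delta_{j+k}=-\delta_{k,l-1}e_1$ for $0\le k<l$. This linear system has determinant $\tau_{\rm AW}$. The matrix $Y$ has the form of the Fokas–Its–Kitaev matrix of orthogonal polynomials [22].

We can write $Y=PU(S)$ with the polynomial matrix $P=([\psi S]_+,\psi)$. Since $\det P=\det Y=1+O(\lambda^{-1})$, we have $\det P=1$.

**Proposition 4.1.** The matrix $Y$ solves (2.1) with $\mathcal K=\mathcal K_{\rm AW}$.

*Proof.* By (4.1), $(L_aU(S))U(S)^{-1}$ is independent of $\lambda$. Since $P$ and $P^{-1}$ are polynomials, so is $(L_aY)Y^{-1}$. By (4.2), $(L_1Y)Y^{-1}=-\partial_{\widetilde w}\mathcal K_{\rm AW}+O(\lambda^{-1})$, so the remainder vanishes. The same holds for $L_2$. ∎

This is the classical Atiyah–Ward field of order $l$ [10–13]. To see this, suppose the chain extends to $k<0$ and $F=\sum_{k\in\mathbb Z}\Delta_k\lambda^{-k-1}$ converges on an annulus. Then
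$$(YD^{-1})\begin{pmatrix}\lambda^{-l}&0\\ \lambda^lF&\lambda^l\end{pmatrix}=P\,U(S-F)$$
is the splitting of the triangular patching matrix. Evaluating the right side at $\lambda=0$ gives the Yang matrix
$$\mathcal J_{\rm AW}=\Bigl(\sum_j\psi_j\Delta_{j-1},\ \psi_0\Bigr).$$
Reversing the order of the columns turns the Hankel determinants into the usual Toeplitz determinants.

### 4.2 Equivalence with the quasi-Wronskian construction

Take simple data $(\zeta_i,\phi_i)_{i=1}^{2M}$. After a constant conjugation we may assume $\phi_i=\phi_i^{(1)}(1,f_i)^T$ with $\phi_i^{(1)}\neq0$. As in [15], let $\tau_{\rm W}=\det\mathcal V$, where the $i$-th row of $\mathcal V$ is
$$\phi_i^{(1)}\,(1,\zeta_i,\dots,\zeta_i^{M-1},\ f_i,\zeta_if_i,\dots,\zeta_i^{M-1}f_i).$$
Put $p=\prod_i(\lambda-\zeta_i)$ and $\mathfrak d=\prod_{i<j}(\zeta_j-\zeta_i)$, and define the chain
$$\Delta_k=\sum_{i=1}^{2M}\frac{\zeta_i^kf_i}{\dot p(\zeta_i)}. \tag{4.3}$$
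Sums of this type are Jacobi's device for rational interpolation [23].

**Theorem 4.2.** For the chain (4.3) and the order $l=M$,
$$\tau_{\rm W}=(-1)^{M(M-1)/2}\,\mathfrak d\,\prod_i\phi_i^{(1)}\;\tau_{\rm AW},\qquad T=Y\operatorname{diag}(p,1). \tag{4.4}$$
Consequently,
$$\mathcal K_{\rm W}=\mathcal K_{\rm AW}-\operatorname{diag}\Bigl(\sum_i\zeta_i,\,0\Bigr),\qquad \mathcal J_{\rm W}=\mathcal J_{\rm AW}\operatorname{diag}(p(0),1),$$
where $\mathcal K_{\rm W}=T_{M-1}$ and $\mathcal J_{\rm W}=T(0)$, and the second identity assumes that all $\zeta_i\ne0$.

The quasi-Wronskian, quasi-Grammian and Atiyah–Ward constructions therefore give identical gauge potentials. If $T$ is rigid, its field is not gauge equivalent to any Atiyah–Ward field of order less than $M$.

*Proof.* For the determinant identity we may take $\phi_i^{(1)}=1$. Let $V$ be the matrix with entries $\zeta_i^r/\dot p(\zeta_i)$, with rows indexed by $0\le r<2M$. Since $\prod_i\dot p(\zeta_i)=(-1)^M\mathfrak d^2$, we have $\det V=(-1)^M/\mathfrak d$.

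The sum $\sum_i\zeta_i^s/\dot p(\zeta_i)$ equals $0$ for $0\le s\le2M-2$ and $1$ for $s=2M-1$. Hence
$$V\mathcal V=\begin{pmatrix}0&(\Delta_{j+k})\\ E&*\end{pmatrix},$$
where $E$ has ones on its antidiagonal and zeros above it. Thus $\det(V\mathcal V)=(-1)^M(-1)^{M(M-1)/2}\tau_{\rm AW}$, which gives the first identity. In particular $\tau_{\rm AW}\neq0$.

Now write $T=(\chi,\psi)$ in columns. The interpolation conditions read $\chi(\zeta_i)=-f_i\psi(\zeta_i)$, and
$$S=\sum_i\frac{f_i}{\dot p(\zeta_i)(\lambda-\zeta_i)}.$$
So $\chi/p+\psi S$ has no poles. Since $\chi/p=O(\lambda^{-1})$, we obtain $\chi/p=-[\psi S]_-$. Also $T\operatorname{diag}(1/p,1)=(I+O(\lambda^{-1}))D$. By uniqueness in (4.2), this matrix is $Y$.

Expansion at infinity gives the relation between the potential matrices. Partial fractions give
$$\frac{\chi(0)}{p(0)}=\sum_i\frac{f_i\psi(\zeta_i)}{\zeta_i\dot p(\zeta_i)}=\sum_j\psi_j\Delta_{j-1},$$
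which is the relation between the Yang matrices. The quasi-Grammian field equals $A_T$ by [15].

Finally, an Atiyah–Ward field of order $l$ has $\mathcal S_l\ne0$, because this space contains the second column of $Y$. For rigid $T$ we have $\mathcal S_{M-1}(A_T)=0$, so $l\ge M$. ∎

For the converse we use Kronecker's theorem [24, Ch. XV]: the infinite Hankel matrix $(\Delta_{j+k})$ has finite rank over $\mathcal F$ if and only if $S\in\mathcal F(\lambda)$.

**Theorem 4.3.** Let $A$ be the Atiyah–Ward field of order $l$ with chain $(\Delta_k)$. The following are equivalent.

(a) For some scalar ASDYM field $\alpha$, the field $A+\alpha I$ is gauge equivalent to a quasi-Wronskian field (2.4), of any order and with possibly nonconstant $\Lambda$.

(b) The functions $\Delta_0,\dots,\Delta_{2l-2}$ are the first terms of a chain whose infinite Hankel matrix has finite rank.

One can take $\alpha=0$ exactly when the chain in (b) can be chosen so that its series has a denominator in $\mathcal P$.

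*Proof.* (a)⇒(b). The linear system of $A+\alpha I$ has a polynomial matrix solution, of some degree $m$, with invertible leading coefficient. Choose a column $\chi$ whose first entry has degree exactly $m$. Write $P^{-1}\chi=(Q,-n)^T$, with $Q,n\in\mathcal F[\lambda]$. Then
$$Y^{-1}\chi=(Q,\ QS-n)^T .$$
By (4.2), $Q$ has degree exactly $m+l$, and $QS-n=O(\lambda^{m-l})$.

Both entries solve the scalar linear system of $\alpha$. Their ratio $\delta=S-n/Q$ therefore satisfies
$$L_1\delta=L_2\delta=0,\qquad\delta=O(\lambda^{-2l}). \tag{4.5}$$
So the rational function $\widetilde S=n/Q$ satisfies (4.1), and its first $2l-1$ coefficients are those of $S$. This proves (b). If $\alpha=0$, then $Q\in\mathcal P$ by Lemma 2.1.

(b)⇒(a). Let $\widetilde S$ be the rational series of the new chain. The two chains have the same $\Delta_0$, so $\delta=S-\widetilde S$ satisfies (4.5). Consider
$$\widetilde W=Y\,U(-\delta)\,D^{-1}=P\,U(\widetilde S)\,D^{-1}.$$
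The first expression shows that $\widetilde W$ solves the linear system of $A$. The second shows that it is rational in $\lambda$. Moreover,
$$\widetilde W=(YD^{-1})\,U(-\lambda^{2l}\delta),$$
so $G=\widetilde W(\infty)$ exists and is unipotent. Lemma 2.2, applied to $G^{-1}\widetilde W$, gives a Darboux polynomial for a gauge transform of $A+\alpha I$. By §2.3 it has the form (2.4).

If $\widetilde S$ has a denominator $Q\in\mathcal P$, then $\lambda^lQ\widetilde W$ is a polynomial solution for $A$ itself, with invertible leading coefficient. A gauge transformation makes it monic, so we can take $\alpha=0$. ∎

Condition (b) is a real restriction, already for $l=1$.

**Proposition 4.4.** There are Atiyah–Ward fields of order one that do not satisfy Theorem 4.3(a).

*Proof.* By the Poincaré lemma, every solution $\Delta_0$ of $(\partial_z\partial_{\widetilde z}-\partial_w\partial_{\widetilde w})\Delta_0=0$ begins a chain. This equation has $(k+1)^2$ independent homogeneous polynomial solutions of degree $k$. Choose a basis $h_j$ of all of them with rational coefficients. Let $\Delta_0=\sum_jc_jh_j$, where the $c_j$ are algebraically independent over $\mathbb Q$ and small enough for $\Delta_0$ to be entire.

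Evaluation at $x=0$ shows that the derivatives of $\Delta_0$ of order at most $s$ generate a field whose transcendence degree over $\mathbb Q$ is at least
$$\sum_{k\le s}(k+1)^2=\tfrac16(s+1)(s+2)(2s+3).$$

Suppose (b) holds. Write $\widetilde S=n/q$ in lowest terms, with $q$ monic of degree $d$, so that $\Delta_0=n_{d-1}$. By (4.1), $q$ divides $L_1q$, and therefore
$$L_1q=-(\partial_{\widetilde w}q_{d-1})q,\qquad L_1n=-(\partial_{\widetilde w}q_{d-1})n-(\partial_{\widetilde w}n_{d-1})q .$$
The same holds for $L_2$ with $\partial_{\widetilde z}$.

These equations express the $z$- and $w$-derivatives of the $2d$ coefficients of $q$ and $n$ as integer polynomials in the coefficients and their first $\widetilde z,\widetilde w$-derivatives. So all derivatives of $\Delta_0$ of order at most $s$ are integer polynomials in $d(s+1)(s+2)$ functions. For $2s+3>6d$ this contradicts the lower bound. ∎

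## 5 Concluding remarks

All gauge equivalences between quasi-Wronskian and quasi-Grammian solutions come from rational functions on twistor space. When the heights exceed the sharp bound $NM$, those between solutions of order $M$ reduce to constant conjugations. The spectral data then form a complete invariant of the field, and conformal symmetries of solutions with simple data can be read off from them. In rank two, the correspondence of [15] extends to the Atiyah–Ward construction. The Atiyah–Ward family is strictly larger, and Theorem 4.3 identifies the fields in it that come from Darboux transformations.

The results are local, and they concern dressing of the vacuum on commutative spacetime. For data of low height, Theorems 3.1 and 3.2 characterize equivalence but do not give a normal form. Finding one, and extending the criterion to other seeds and to the noncommutative setting of [7, 13], remain open.
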